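# The pointwise ergodic theorem for concave capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a weak (1,1) maximal inequality, a pointwise ergodic theorem and a subadditive ergodic theorem for every invariant concave (submodular) capacity that is continuous from below. We assume no continuity from above, independence, mixing or topology. The first two results also hold along tempered Følner sequences in countable amenable groups. On Polish spaces we obtain an ergodic decomposition and a necessary and sufficient condition for the strong law of large numbers. Without concavity the ergodic theorem fails, both for weakly compact upper probabilities and for continuous subadditive capacities.

## 1. Introduction

### 1.1 The problem and earlier results

Let $V$ be a capacity on $(\Omega,\mathcal F)$, with conjugate $v(B)=1-V(B^c)$, and let $T$ preserve $V$. A property holds *quasi-surely* (q.s.) if it holds outside a set of $V$-capacity zero. The natural nonadditive form of Birkhoff's theorem says that, for ergodic $V$,

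$$\int f\,dv\le\liminf_n\frac1n\sum_{k<n}f\circ T^k\le\limsup_n\frac1n\sum_{k<n}f\circ T^k\le\int f\,dV\quad\text{q.s.},\tag{1}$$

where the integrals are Choquet integrals. Following [CMM], we call $V$ *ergodic* if every invariant set has capacity $0$ or $1$. This is weaker than the notion of [FWZ], which also requires each invariant set or its complement to have capacity zero.

Most of the existing theory concerns *continuous* upper probabilities, for which $B_n\downarrow\emptyset$ implies $V(B_n)\to0$.

- Cerreia-Vioglio, Maccheroni and Marinacci [CMM] proved that averages of bounded functions then converge q.s.
- Feng, Wu and Zhao [FWZ] proved that their notion of ergodicity is equivalent to all these limits being constant. They deduced (1) for continuous concave capacities that are ergodic in their sense.
- Sheng and Song [SS] and Feng, Huang, Liu and Zhao [FHLZ1, FHLZ2] identified the limits and the structure of such capacities. A subadditive theorem appears in [FHLZ1].

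These structure theorems show how restrictive continuity is. A continuous ergodic upper probability has the same null sets as a finite sum of ergodic probability measures. Continuity therefore excludes even an independent sequence of Ellsberg urns (Example 1 below).

Without continuity, laws of the form (1) have been proved under independence assumptions. Maccheroni and Marinacci [MM] treat totally monotone $v$; see also Terán [Te] and the recent preprint of Zhang [Zh]. For regular sublinear expectations, Huang, Liu, Peng and Qu [HLPQ] prove an interval-valued strong law under exponential mixing. They also prove convergence when the capacity is ergodic in the sense of [FWZ], or when the upper and lower limits belong to the given lattice of test functions.

As far as I know, (1) has not been obtained for discontinuous concave capacities from invariance and ergodicity alone. We prove this, together with an exact form that needs no ergodicity. Several of the results above allow non-concave upper probabilities and so are not special cases of ours. Example 2 shows that (1) is false for that class in general.

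### 1.2 Setting

A set function $U:\mathcal F\to[0,\infty)$ is *concave* if $U(\emptyset)=0$, it is monotone, and
$$U(A\cup B)+U(A\cap B)\le U(A)+U(B).$$

**Standing assumption.** $V$ is concave, $V(\Omega)=1$, and $V(B_n)\uparrow V(B)$ whenever $B_n\uparrow B$.

The last condition holds for every supremum of countably additive probabilities. The assumption implies that $V$ is countably subadditive. Put
$$I(f)=\int f\,dV=\int_0^\infty V(f>t)\,dt+\int_{-\infty}^0\big(V(f>t)-1\big)\,dt,$$
so that $\int f\,dv=-I(-f)$. Let $L^1(V)$ be the set of measurable $f:\Omega\to\mathbb R$ with $I(|f|)<\infty$.

We treat two kinds of dynamics together.

**(T)** $G=\{0,1,2,\dots\}$ acts by the powers of a measurable map $T$, not necessarily invertible. Put $F_n=\{0,\dots,n-1\}$ and $\kappa=1$.

**(G)** A countable group $G$ acts measurably on the left, and $(F_n)$ is a tempered Følner sequence. That is, the $F_n$ are finite and nonempty, $|sF_n\triangle F_n|/|F_n|\to0$ for each $s\in G$, and $|\bigcup_{k<n}F_k^{-1}F_n|\le C|F_n|$ for all $n$. Put $\kappa=1+C$. Every countable amenable group has such a sequence [L].

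In both cases we assume that $V$ is *invariant*: $V(s^{-1}B)=V(B)$ for $s\in G$ and $B\in\mathcal F$. Write
$$A_nf=\frac1{|F_n|}\sum_{s\in F_n}f\circ s,\qquad \overline f=\limsup_nA_nf,\qquad \underline f=\liminf_nA_nf.$$

### 1.3 Results

**Theorem A (maximal inequality).** For $f\in L^1(V)$ and $\lambda>0$,
$$V\Big(\sup_nA_n|f|>\lambda\Big)\le\frac\kappa\lambda\int|f|\,dV.$$

**Theorem B (ergodic theorem).** Let $f\in L^1(V)$. The limit $\gamma(f)=\lim_nI(A_nf)$ exists and is at most $I(f)$. There is a probability measure $\nu_f$ on $\mathbb R$, with mean $\gamma(f)$, such that the following hold.

(a) For every $t$ that is not an atom of $\nu_f$,
$$\lim_{N\to\infty}V\Big(\sup_{n\ge N}A_nf>t\Big)=\lim_{n\to\infty}V(A_nf>t)=\nu_f(t,\infty).$$

(b) $V(\overline f>t)\le\nu_f(t,\infty)$ for all $t$. Moreover,
$$I(\overline f)\le\gamma(f),\qquad I(\overline f-\underline f)\le\gamma(f)+\gamma(-f).$$

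(c) If $V$ is ergodic, then
$$\int f\,dv\le-\gamma(-f)\le\underline f\le\overline f\le\gamma(f)\le\int f\,dV\quad\text{q.s.}\tag{2}$$

(d) Let $\mu$ be either $V$ or $v$. Suppose that $\inf_{s\in G}\mu(B\cap s^{-1}B)\le\mu(B)^2$ for every event $B$ in the σ-algebra generated by finitely many translates of $f$. Then $\nu_f$ is a point mass and (2) holds.

By (b), the averages converge q.s. whenever $\gamma(f)=-\gamma(-f)$. For a probability measure $V$ this is always so. Theorem B thus contains the almost everywhere convergence theorems of Birkhoff and, for countable groups, of Lindenstrauss [L]. Its proof uses neither. The hypothesis of (d) holds, for instance, when past and future are independent.

**Theorem C (subadditive theorem).** In case (T), let $f_n$ be real measurable functions with $f_{n+m}\le f_n+f_m\circ T^n$ and $I(f_1^+)<\infty$. Put
$$\Lambda=\inf_n\frac{I(f_n)}n\in[-\infty,\infty),\qquad H(t)=\lim_{N\to\infty}V\Big(\sup_{n\ge N}\frac{f_n}n>t\Big).$$
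Then $V(f_n/n>t)\to H(t)$ at every continuity point of $H$, and
$$\int_0^\infty H\,dt+\int_{-\infty}^0(H-1)\,dt=\Lambda.$$
If $V$ is ergodic, then $\limsup_nf_n/n\le\Lambda$ q.s.

Call the system *regular* if $\Omega$ is Polish with its Borel σ-algebra, $G$ acts by continuous maps, and $V(B_n)\downarrow V(B)$ for **closed** sets $B_n\downarrow B$. These are the capacities of Huber and Strassen [HS].

For a regular system, let $\mathcal M$ be the set of invariant probabilities, $\mathcal M^e$ the ergodic ones, and $\mathcal P=\{P\in\mathcal M:P\le V\}$. Write $m(f)=\int f\,dm$, and let $P=\int m\,d\pi_P(m)$ be the ergodic decomposition of $P\in\mathcal M$. Let $\Omega^e$ be the Borel set of points $x$ whose empirical measures $|F_n|^{-1}\sum_{s\in F_n}\delta_{sx}$ converge weakly to some $m_x\in\mathcal M^e$. For Borel $E\subset\mathcal M^e$ define
$$W(E)=V(\{x\in\Omega^e:m_x\in E\}).$$

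**Theorem D (ergodic decomposition).** For a regular system, $W$ is concave and $W(\mathcal M^e)=1$. Moreover:

(a) For each $f\in C_b(\Omega)$ there is $Q\in\mathcal P$ such that, for all $t$,
$$Q\big(\lim_nA_nf>t\big)=W(\{m:m(f)>t\})=V(\underline f>t)=V(\overline f>t)=\nu_f(t,\infty).$$
Also
$$I(\underline f)=I(\overline f)=\int m(f)\,dW(m)=\gamma(f)=\max_{P\in\mathcal P}P(f).$$

(b) An invariant probability $P$ belongs to $\mathcal P$ if and only if $\pi_P\le W$.

(c) The following are equivalent:

1. $W$ takes only the values $0$ and $1$.
2. $\mathcal P$ is a face of the convex set $\mathcal M$.
3. $\nu_f$ is a point mass for every $f\in C_b(\Omega)$.
4. $\int f\,dv\le\underline f\le\overline f\le\int f\,dV$ q.s. for every $f\in C_b(\Omega)$.

Part (a) shows that the inner bounds in (2) are optimal for regular systems and $f\in C_b(\Omega)$. Part (c) is the counterpart, without continuity, of the equivalence between ergodicity and the strong law in [FWZ]. The finitely many ergodic components of [SS, FHLZ2] are replaced by a face, which may have uncountably many extreme points.

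### 1.4 Method

In general no invariant measure controls the null sets of $V$, so we cannot reduce to the classical theorem. The proof has three steps.

1. We prove the maximal inequality using only operations that do not increase the total Choquet integral. In case (T) this adapts Garsia's argument [Ga]. In case (G) a deterministic filling procedure replaces the random coverings of [L]. It is inspired by the Chacon–Ornstein filling scheme [CO] and by the computation of greedy matchings with comparator gates [MS].
2. A parallelogram inequality lets us adapt the minimal-norm proof of the mean ergodic theorem [AB]. It gives convergence of the distributions of the averages.
3. We contract $V$, as one contracts a matroid, by the level sets of long averages. In the limit this gives a new invariant concave set function, and we apply the maximal inequality to that function.

## 2. Choquet integrals

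For concave $U$ and measurable $g\ge0$, put $I_U(g)=\int_0^\infty U(g>t)\,dt$. This functional is monotone and positively homogeneous. It is subadditive by Choquet's theorem [D, Theorem 6.3], which needs no continuity of $U$. Directly from the definition, for $g,h\ge0$ and constants $c\ge0$,

$$I_U(g\wedge c)+I_U\big((g-c)^+\big)=I_U(g),\tag{3}$$

$$I_U(g\vee h)+I_U(g\wedge h)\le I_U(g)+I_U(h).\tag{4}$$

The space $L^1(V)$ is a vector lattice. On it $I(g+c)=I(g)+c$, and $I$ is sublinear by truncation.

If $E\subset E'$, concavity applied to $B\cup E$ and $E'$ gives

$$0\le V(B\cup E')-V(B\cup E)\le V(E')-V(E).\tag{5}$$

For $g\in L^1(V)$ put $D_g(t)=V(g>t)$. This function is nonincreasing and right-continuous. For $t>0$, both $D_g(t)$ and $1-D_g(-t)$ are at most $V(|g|\ge t)$. Hence $D_g$ is the tail function of a probability measure on $\mathbb R$ with mean $I(g)$. Since $D_g$ and $D_h$ both lie between $D_{g\wedge h}$ and $D_{g\vee h}$,

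$$\|D_g-D_h\|_{L^1(\mathbb R)}\le I(g\vee h)-I(g\wedge h)\le I(|g-h|).\tag{6}$$

Tail functions of probability measures with finite mean form a complete space for the $L^1$ distance. Convergence in that distance implies convergence of the means. By monotonicity, it also implies pointwise convergence at each continuity point of the limit.

## 3. The maximal inequality

Theorem A follows from the next lemma and continuity from below. The lemma itself assumes no continuity, which will matter in Section 5.

**Lemma 1.** Let $U$ be an invariant concave set function, and let $f:\Omega\to[0,\infty)$ be measurable with $I_U(f)<\infty$. For all $N$ and all $\lambda>0$,
$$\lambda\,U\Big(\max_{n\le N}A_nf>\lambda\Big)\le\kappa\,I_U(f).$$

*Proof in case (T).* Let $w=\max_{0\le n\le N}\sum_{k<n}(f\circ T^k-\lambda)$. The set in question is $E=\{w>0\}$. On $E$ we have $w\le f-\lambda+w\circ T$. Thus, everywhere,
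$$w+\lambda1_E\le f+w\circ T.$$
By (3) with $c=\lambda$, the left side has integral $I_U(w)+\lambda U(E)$. The right side has integral at most $I_U(f)+I_U(w)$. Since $I_U(w)\le NI_U(f)<\infty$, we may cancel $I_U(w)$.

*Proof in case (G).* Put $c=\lambda/(1+C)$. Think of each point $x$ as having a supply $f(x)$ and an empty bucket of size $c$. At stage $n$ the bucket at $x$ draws on the supplies at the points $sx$, $s\in F_n$, and any overflow goes back to its source.

Formally, set $b_0=0$ and $r_0=f$. Suppose that $0\le b_{n-1}\le c$ and $r_{n-1}\ge0$ are defined. Enumerate $F_n=\{s_1,\dots,s_m\}$ and put $\beta_0=b_{n-1}$. For $j=1,\dots,m$ define
$$y_j=\beta_{j-1}+\tfrac1m\,r_{n-1}\circ s_j,\qquad\beta_j=y_j\wedge c,\qquad e_j=(y_j-c)^+.$$
Then set
$$b_n=\beta_m,\qquad r_n=\sum_{j=1}^me_j\circ s_j^{-1}.$$

*The total integral does not increase.* By (3), subadditivity and invariance,
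$$I_U(\beta_j)+I_U(e_j)=I_U(y_j)\le I_U(\beta_{j-1})+\tfrac1mI_U(r_{n-1}).$$
Sum over $j$ and use $I_U(r_n)\le\sum_jI_U(e_j)$. This gives
$$I_U(b_n)+I_U(r_n)\le I_U(b_{n-1})+I_U(r_{n-1}).$$
Consequently

$$c\,U(b_N=c)\le I_U(b_N)\le I_U(f).\tag{7}$$

*A large average forces a full bucket.* The amount transferred at step $j$ of stage $n$ is
$$a_{n,s_j}:=\beta_j-\beta_{j-1}=\tfrac1m\,r_{n-1}\circ s_j-e_j\ge0.$$
By induction,
$$b_{n-1}=\sum_{k<n}\sum_{u\in F_k}a_{k,u},\qquad f-r_{n-1}=\sum_{k<n}\sum_{u\in F_k}a_{k,u}\circ u^{-1}.$$
Let $R_n=\bigcup_{k<n}F_k^{-1}F_n$. For fixed $k<n$ and $u\in F_k$, the map $s\mapsto u^{-1}s$ is an injection from $F_n$ into $R_n$. So, for every $x$,
$$\sum_{s\in F_n}(f-r_{n-1})(sx)\le\sum_{k<n}\sum_{u\in F_k}\sum_{z\in R_n}a_{k,u}(zx)=\sum_{z\in R_n}b_{n-1}(zx)\le cC|F_n|.$$
That is, $A_nf\le A_nr_{n-1}+cC$.

Suppose that $b_N(x)<c$. Then all overflows at $x$ up to stage $N$ vanish. Hence, for $n\le N$,
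$$A_nr_{n-1}(x)=b_n(x)-b_{n-1}(x)<c,$$
and so $A_nf(x)<c(1+C)=\lambda$. Therefore $\{\max_{n\le N}A_nf>\lambda\}\subset\{b_N=c\}$, and (7) finishes the proof. ∎

## 4. Convergence of distributions

For bounded measurable $g\ge0$ put
$$\|g\|^2=I(g^2)=\int_0^\infty2t\,D_g(t)\,dt.$$
Apply $I$ to $(g+h)^2\le g^2/\theta+h^2/(1-\theta)$ and minimize over $\theta\in(0,1)$. This gives $\|g+h\|\le\|g\|+\|h\|$.

**Lemma 2 (parallelogram inequality).** For bounded measurable $g,h\ge0$,
$$\big(\|g\vee h\|-\|g\wedge h\|\big)^2+\|g+h\|^2\le2\|g\|^2+2\|h\|^2.$$

*Proof.* Let $a=\|g\vee h\|$ and $b=\|g\wedge h\|$. Since $g+h=g\vee h+g\wedge h$, we have $\|g+h\|\le a+b$. The left side is therefore at most $2a^2+2b^2$. Now apply (4) to $g^2$ and $h^2$. ∎

Fix a measurable $f$ with $1\le f\le2$. Let $\mathcal C$ be the convex hull of $\{f\circ s:s\in G\}$, and let $\rho=\inf_{g\in\mathcal C}\|g\|$. Call a sequence $g_k\in\mathcal C$ *minimizing* if $\|g_k\|\to\rho$.

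**Lemma 3.**

(i) For any elements $s_k\in G$, the sequence $(A_kf)\circ s_k$ is minimizing.

(ii) There is a tail function $D$ such that, for any two minimizing sequences $(g_k)$ and $(h_k)$, the functions $D_{g_k}$, $D_{g_k\vee h_k}$ and $D_{g_k\wedge h_k}$ all converge to $D$ in the $L^1$ distance.

*Proof.* (i) We have $|A_n(f\circ s)-A_nf|\le2|sF_n\triangle F_n|/|F_n|$. Hence

$$\sup_\Omega|A_nh-A_nf|\to0\quad\text{for each }h\in\mathcal C.\tag{8}$$

By invariance and the triangle inequality, $\|A_nh\|\le\|h\|$. So $\limsup_n\|A_nf\|\le\|h\|$ for every $h\in\mathcal C$, and $(A_nf)$ is minimizing. Composition with an element of $G$ maps $\mathcal C$ into itself and preserves $\|\cdot\|$.

(ii) Let $g,h\in\mathcal C$ satisfy $\|g\|^2,\|h\|^2\le\rho^2+\varepsilon$. By convexity, $\|g+h\|\ge2\rho$. With $a,b$ as in Lemma 2 we get $a-b\le2\sqrt\varepsilon$, and clearly $a+b\le4$. Thus
$$2\,\|D_{g\vee h}-D_{g\wedge h}\|_{L^1}\le\int_1^22t\,(D_{g\vee h}-D_{g\wedge h})\,dt=a^2-b^2\le8\sqrt\varepsilon.$$
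Both $D_g$ and $D_h$ lie between $D_{g\wedge h}$ and $D_{g\vee h}$. So the tail functions of any minimizing sequence are Cauchy, their limit does not depend on the sequence, and the maxima and minima have the same limit. ∎

A positive affine change of $f$ shows that $D_{A_nf}$ converges for every bounded $f$. For general $f\in L^1(V)$ put
$$f^L=(f\wedge L)\vee(-L),\qquad\eta_L=I(|f-f^L|)=\int_L^\infty V(|f|>t)\,dt.$$
Then $\eta_L\to0$. By (6), $\|D_{A_nf}-D_{A_nf^L}\|_{L^1}\le\eta_L$ for all $n$. Hence $D_{A_nf}$ converges to a tail function $D$, and the corresponding limit $D^L$ for $f^L$ satisfies

$$\|D-D^L\|_{L^1}\le\eta_L.\tag{9}$$

Define $\nu_f$ by $\nu_f(t,\infty)=D(t)$. Its mean is $\gamma(f)=\lim_nI(A_nf)$. Sublinearity and invariance give $\gamma(f)\le I(f)$.

## 5. Proof of Theorem B

Write $M_Nf=\sup_{n\ge N}A_nf$.

**Proposition 4.** Let $f\in L^1(V)$, let $K\subset G$ be finite and nonempty, and let $\tau<t$. Then
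$$\lim_{N\to\infty}V\Big(\max_{s\in K}\,(M_Nf)\circ s>t\Big)\le D(\tau).$$

*Proof.* First let $f$ be bounded. We may assume $1\le f\le2$. After increasing $\tau$ slightly, we may also assume that $D$ is continuous at $\tau$.

Put $E_k=\{A_kf>\tau\}$. Fix a free ultrafilter $\mathfrak u$ on $\mathbb N$ and define
$$U(B)=\lim_{k\to\mathfrak u}V(B\cup E_k)-D(\tau).$$
Since $V(E_k)\to D(\tau)$, we have $U(\emptyset)=0$. Each map $B\mapsto B\cup E_k$ preserves unions and intersections, so $U$ is concave. By monotonicity,

$$V(B)\le D(\tau)+U(B).\tag{10}$$

*Step 1: $U$ is invariant.* Fix $s\in G$ and put $E_k'=s^{-1}E_k=\{(A_kf)\circ s>\tau\}$. By Lemma 3, the numbers $V(E_k)$, $V(E_k')$ and $V(E_k\cup E_k')$ all tend to $D(\tau)$. Apply (5) to $E_k\subset E_k\cup E_k'$ and to $E_k'\subset E_k\cup E_k'$. We obtain
$$\sup_{B\in\mathcal F}\big|V(B\cup E_k)-V(B\cup E_k')\big|\to0.$$
Therefore
$$V(s^{-1}B\cup E_k)=V(s^{-1}B\cup E'_k)+o(1)=V(B\cup E_k)+o(1),$$
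which gives $U(s^{-1}B)=U(B)$.

*Step 2: $U(E_m)\to0$ as $m\to\infty$.* This holds because, by Lemma 3, $V(E_m\cup E_k)\to D(\tau)$ as $\min(m,k)\to\infty$.

*Step 3: the maximal inequality for $U$.* Let $\delta=(t-\tau)/2$ and fix $m$. The function $w=(A_mf-\tau)^+$ satisfies $w\le(2+|\tau|)1_{E_m}$. By (8), if $N$ is large, then for all $n\ge N$,
$$A_nf\le A_n(A_mf)+\delta\le A_nw+\tau+\delta.$$
For $N'\ge N$, the set $B=\{\max_{N\le n\le N'}A_nf>t\}$ is therefore contained in $\{\max_{n\le N'}A_nw>\delta\}$. By (10), Step 1 and Lemma 1,
$$V\Big(\bigcup_{s\in K}s^{-1}B\Big)\le D(\tau)+|K|\,U(B)\le D(\tau)+\frac{|K|\,\kappa\,(2+|\tau|)}{\delta}\,U(E_m).$$
Let $N'\to\infty$, using continuity from below of $V$. Then let $N\to\infty$, and finally $m\to\infty$. This proves the bounded case.

*Step 4: general $f$.* Now let $\delta=(t-\tau)/3$. We have
$$M_Nf\le M_Nf^L+\sup_nA_n|f-f^L|.$$
Apply the bounded case at the levels $\tau+\delta<\tau+2\delta$, and Theorem A at the level $\delta$. The limit in the proposition is at most
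$$D^L(\tau+\delta)+|K|\kappa\eta_L/\delta.$$
By monotonicity and (9),
$$D^L(\tau+\delta)\le\frac1\delta\int_\tau^{\tau+\delta}D^L\le D(\tau)+\frac{\eta_L}\delta.$$
Let $L\to\infty$. ∎

*Proof of Theorem B.* (a) Take $K$ to consist of the identity and let $\tau\uparrow t$. This gives $\lim_NV(M_Nf>t)\le D(t)$. Conversely, $V(M_Nf>t)\ge V(A_Nf>t)\to D(t)$.

(b) Put $f^\sharp=\sup_{s\in G}\overline f\circ s$. This function is invariant; in case (T) it equals $\overline f$. Since $\overline f\le M_Nf$, Proposition 4 and continuity from below give $V(f^\sharp>t+1/j)\le D(t)$ for every $j$. Hence

$$V(\overline f>t)\le V(f^\sharp>t)\le D(t)\quad\text{for all }t.\tag{11}$$

Integration gives $I(\overline f)\le\gamma(f)$. Applied to $|f|$, this shows that $\overline f$ and $\underline f$ belong to $L^1(V)$ after modification on a set of capacity zero. Since $-\underline f=\overline{(-f)}$, subadditivity gives $I(\overline f-\underline f)\le\gamma(f)+\gamma(-f)$.

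(c) A probability measure cannot be concentrated strictly above its mean, so $D(\gamma(f))<1$. By (11), the invariant set $\{f^\sharp>\gamma(f)\}$ has capacity less than $1$. By ergodicity it has capacity $0$. Apply the same argument to $-f$.

(d) First let $f$ be bounded. Let $t$ be a continuity point of $D$, and put $E_k=\{A_kf>t\}$. If $\mu=V$, choose $s_k$ with
$$V(E_k\cap s_k^{-1}E_k)\le V(E_k)^2+1/k.$$
Lemma 3, applied to minima, gives $D(t)\le D(t)^2$. If $\mu=v$, use $E_k^c$ and maxima instead to get $1-D(t)\le(1-D(t))^2$.

In both cases $D$ takes only the values $0$ and $1$. This extends to unbounded $f$ by (9), because each $f^L$ inherits the hypothesis. So $\nu_f=\delta_{\gamma(f)}$, and (2) follows from (11) applied to $f$ and $-f$. ∎

**Remark (stationary processes).** These proofs use invariance only for events determined by finitely many translates of $f$, and for increasing unions of such events. By passing to sequence space, Theorems A and B therefore apply to every process $(Y_k)$ with $I(|Y_1|)<\infty$ that is stationary in the finite-dimensional sense of [CMM, FWZ].

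## 6. Proof of Theorem C

First assume that all $f_n\ge0$. We use the standard block decomposition. Fix $m\ge1$ and $L>0$, and let $n\ge2m$. For each $0\le j<m$, split $\{0,\dots,n-1\}$ into $j$ initial points, consecutive blocks of length $m$, and fewer than $m$ final points. Subadditivity gives
$$f_n\le\sum_{\substack{0\le i<n\\ i\equiv j\ (\mathrm{mod}\ m)}}f_m\circ T^i+2mL+\sum_{i<n}(f_1-L)^+\circ T^i.$$
Averaging over $j$ yields
$$\frac{f_n}n\le A_nh+\frac{2mL}n,\qquad h=\frac{f_m}m+(f_1-L)^+\in L^1(V).$$
By Proposition 4, $H(t)\le\nu_h(\tau,\infty)$ whenever $\tau<t$. Hence
$$\int_0^\infty H\le\gamma(h)\le\frac{I(f_m)}m+I\big((f_1-L)^+\big).$$
Letting $L\to\infty$ and taking the infimum over $m$ gives $\int_0^\infty H\le\Lambda$.

Put $D_n=D_{f_n/n}$. Then $\limsup_nD_n\le H$ pointwise and $\int_0^\infty D_n\ge\Lambda$. Also $D_n\le D_{A_nf_1}$, and the latter sequence converges in $L^1(0,\infty)$. The generalized dominated convergence theorem gives $\int_0^\infty(D_n-H)^+\to0$. Since $\int_0^\infty(D_n-H)\ge0$,
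$$\int_0^\infty|D_n-H|\le2\int_0^\infty(D_n-H)^+\to0.$$
Thus $\int_0^\infty H=\Lambda$, and $D_n\to H$ at continuity points in $(0,\infty)$.

In general, apply this to the nonnegative subadditive sequence $(f_n+cn)^+$, where $c>0$. We get convergence at continuity points $t>-c$, and
$$\int_0^\infty H+\int_{-c}^0(H-1)=\inf_nI\big((f_n/n)\vee(-c)\big).$$
As $c\to\infty$ the right side decreases to $\Lambda$, since the two infima commute.

Finally, let $V$ be ergodic and put $\ell=\limsup_nf_n/n$. Then $\ell\le\ell\circ T$, so the sets $T^{-k}\{\ell>t\}$ increase to an invariant set of capacity $V(\ell>t)$. For $t>\Lambda$ this capacity is at most $H(t)<1$, so it is zero. ∎

## 7. Proof of Theorem D

We use the following known facts.

**(F1)** Under our hypotheses, the set of Borel probabilities $P\le V$ is weakly compact, and $I(g)=\max_{P\le V}P(g)$ for $g\in C_b(\Omega)$ [HS, Section 2].

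**(F2)** Each $P\in\mathcal M$ is carried by $\Omega^e$, and $m_x$ has law $\pi_P$ under $P$. This follows from the classical ergodic decomposition [Fa, Va] and the pointwise ergodic theorem for measures.

We also need a test for domination:

$$P\le V\iff P(g)\le I(g)\text{ for all }g\in C_b(\Omega).\tag{12}$$

The forward implication is clear. For the converse, let $B$ be closed and nonempty, and test with $g=(1-j\,d(\cdot,B))^+$. This gives $P(B)\le V(d(\cdot,B)\le1/j)$, and the right side decreases to $V(B)$. Inner regularity of $P$ extends the inequality to all Borel sets.

(a) Concavity of $W$ is inherited from $V$. By (F1), choose $P_n\le V$ with $P_n(A_nf)=I(A_nf)$. The measures
$$Q_n=\frac1{|F_n|}\sum_{s\in F_n}s_*P_n$$
are dominated by $V$, so they have a weak limit point $Q\le V$. By the Følner property and continuity of the action, $Q$ is invariant. Since $Q_n(f)=I(A_nf)$, we have $Q(f)=\gamma(f)$.

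Every $P\in\mathcal P$ satisfies $P(f)=P(A_nf)\le I(A_nf)$ for all $n$. Hence $\gamma(f)=\max_{P\in\mathcal P}P(f)$. Also $W(\mathcal M^e)\ge Q(\Omega^e)=1$.

By (F2) and Theorem B(b),
$$Q\big(\lim_nA_nf>t\big)\le W(\{m:m(f)>t\})\le V(\underline f>t)\le V(\overline f>t)\le\nu_f(t,\infty).$$
The first and last terms are tail functions of probability measures with the same mean $\gamma(f)$. They therefore agree almost everywhere, and by right-continuity everywhere. Integration gives the remaining identities.

(b) If $P\le V$, then $\pi_P\le W$ by (F2). Conversely, if $\pi_P\le W$, then for $g\in C_b(\Omega)$,
$$P(g)=\int m(g)\,d\pi_P(m)\le\int m(g)\,dW(m)=\gamma(g)\le I(g).$$
So $P\le V$ by (12).

(c) *1 ⇒ 2.* Let $P=\theta P_1+(1-\theta)P_2\in\mathcal P$, with $0<\theta<1$ and $P_1,P_2\in\mathcal M$. Each $\pi_{P_i}$ vanishes wherever $W$ does. Since $W$ takes only the values $0$ and $1$, we have $\pi_{P_i}\le W$. By (b), $P_i\in\mathcal P$.

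*2 ⇒ 3.* Take $Q$ as in (a), and let $E=\{m\in\mathcal M^e:m(f)>\gamma(f)\}$. Suppose that $\pi_Q(E)>0$. The face property puts $Q'=\pi_Q(E)^{-1}\int_Em\,d\pi_Q(m)$ in $\mathcal P$. But $Q'(f)>\gamma(f)$, which contradicts (a). So $\nu_f$ has no mass above its mean, and is a point mass.

*3 ⇒ 4.* Apply Theorem B(b) to $f$ and $-f$.

*4 ⇒ 1.* For $g\in C_b(\Omega)$, the open set $\{m\in\mathcal M^e:m(g)>I(g)\}$ is $W$-null. By (12) these sets cover $\mathcal M^e\setminus\mathcal P$. Countably many of them suffice, because $\mathcal M^e$ is separable and metrizable. Hence $W(E)=0$ if $E\cap\mathcal P=\emptyset$. If instead $E$ contains some $m\in\mathcal P$, then $W(E)\ge\pi_m(E)=1$. ∎

## 8. Examples and sharpness

In Examples 1–3, $T$ is the one-sided shift on $\{0,1\}^{\{0,1,\dots\}}$ and $f(x)=x_0$.

**Example 1 (Ellsberg urns: the averages need not converge).** Let $\xi_0,\xi_1,\dots$ be independent random sets, equal to $\{0\}$, $\{1\}$, $\{0,1\}$ with probabilities $0.3$, $0.3$, $0.4$. Put
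$$K=\prod_i\xi_i,\qquad V(B)=\mathbb P(K\cap B\ne\emptyset).$$
The event on the right is analytic, hence measurable for the completed probability.

Hitting events preserve unions and inclusions, so $V$ is concave and continuous from below. It is regular because $K$ is compact. It is invariant because $TK$ has the law of $K$, and ergodic by the zero–one law for $(\xi_i)$.

Theorem B gives $0.3\le\underline f\le\overline f\le0.7$ q.s. Filling the free coordinates with zeros and ones on alternating long stretches shows that
$$V(\underline f=0.3,\ \overline f=0.7)=1.$$
The set $\mathcal P$ contains every Bernoulli measure with parameter in $[0.3,0.7]$. So there are infinitely many disjoint sets of capacity one, and $V$ is not continuous.

**Example 2 (failure for upper probabilities).** Fix $0<\varepsilon<1$. Let $\xi_k\in\{0,1\}$, $k\ge1$, be independent with $\mathbb P(\xi_k=1)=\varepsilon/k$. Put $z_i=\xi_k$ for $k!\le i<(k+1)!$, and $z_i=0$ for $i\le0$. For $j\in\mathbb Z$, let $P_j$ be the law of $(z_{j+i})_{i\ge0}$.

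Let $V$ be the supremum of the $P_j$ and the point mass $\delta_{\mathbf 0}$ at the zero sequence. This family is weakly compact, because $P_j\to\delta_{\mathbf 0}$ as $|j|\to\infty$. The capacity $V$ is invariant because $T_*P_j=P_{j+1}$. It is ergodic by Kolmogorov's zero–one law.

We have $\int f\,dV=\varepsilon$. But almost surely $\xi_k=1$ infinitely often, so $V(\overline f=1)=1$. Thus (1) fails. Since $\varepsilon$ is arbitrary, Theorem A holds with no universal constant for this class.

**Example 3 (independent coordinates do not replace ergodicity).** Let $\omega$ be the zero sequence with probability $1/2$, and otherwise a sequence of independent fair bits. Put $K=\{x:x_i\ge\omega_i\text{ for all }i\}$.

Let $\phi$ interpolate linearly between the points $(0,0)$, $(1,1)$ and $(2^{-k-1},6^{-k})$, $k\ge1$. Its slopes from right to left are $10/9,\ 10/9,\ 10/27,\ 10/81,\dots$, so it is convex. Define $v(B)=\phi(\mathbb P(K\subset B))$. The conjugate $V$ is a continuous increasing concave function of a hitting capacity. It is therefore concave, continuous from below, regular and invariant.

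An event requiring $k$ specified coordinates to equal $1$ has $v$-capacity $6^{-k}$. An event requiring a specified coordinate to equal $0$ has $v$-capacity $0$. So the coordinates are mutually independent and identically distributed under $v$, and $\int f\,dv=1/6$. Yet
$$v(\underline f\ge1/6)=\phi(1/2)=4/9.$$
Hence the strong law of [MM] does not extend from totally monotone to convex $v$ under coordinatewise independence. Theorems B(a) and D(a) still apply, with a nondegenerate limit law for $-f$.

**Example 4 (failure for continuous subadditive capacities).** Let $\Omega=\prod_p\mathbb Z/p\mathbb Z$, the product over all primes, with Haar probability $m$. Translation $T$ by $(1,1,\dots)$ is uniquely ergodic.

We use Talagrand's solution of Maharam's problem [Ta], in the form for general products of finite sets given in [Fr, §394]. It provides a translation-invariant submeasure $\mu$ on the clopen sets with two properties:

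- It is exhaustive: it tends to zero along every disjoint sequence.
- It is not uniformly exhaustive: for some $\varepsilon>0$ there are arbitrarily large disjoint families of sets of submeasure at least $\varepsilon$.

An exhaustive submeasure on the clopen sets extends, by metric completion, to a continuous submeasure on the Borel sets (see [Fr, §393]). The extension is unique by the monotone class theorem, so it is also translation-invariant.

Choose clopen sets $B_j$ with $m(B_j)\le2^{-j}$ and $\mu(B_j)\ge\varepsilon$. The invariant set $Z=\bigcup_{k\in\mathbb Z}T^k(\limsup_jB_j)$ has $m(Z)=0$ and $\mu(Z)\ge\varepsilon$. Hence
$$V(B)=\mu(B\cap Z)/\mu(Z)$$
is a continuous, subadditive, invariant capacity.

The usual proof of inner regularity uses only subadditivity and continuity. So there are compact sets $K\subset Z$ with $V(K^c)$ arbitrarily small. For each such $K$ we have $m(K)=0$, and unique ergodicity gives $A_n1_K\to0$ uniformly.

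We can therefore choose inductively integers $n_1<n_2<\cdots$ and compact sets $\emptyset=K_0\subset K_1\subset\cdots\subset Z$ with
$$A_{n_j}1_{K_{j-1}}\le1/j,\qquad n_jV(K_j^c)\le2^{-j}.$$
Put $f=\sum_{j\ge1}(-1)^j1_{K_j\setminus K_{j-1}}$. By invariance and the Borel–Cantelli argument, q.s. the first $n_j$ points of the orbit lie in $K_j$ for all large $j$. Then $|A_{n_j}f-(-1)^j|\le2/j$.

So the averages of this bounded function diverge q.s. The convergence theorem of [CMM] therefore does not extend to all continuous subadditive capacities. Theorem B(b) fails as well: $A_n1_{K_j^c}\to1$ everywhere, although $V(K_j^c)$ is arbitrarily small.
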